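\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ord{\mathrm{ord}}
\def\dlog{\mathrm{dlog}\,}
\def\Lbb{\mathbb L}
\def\A{\mathbb A}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\Gm{\mathbb G_m}
\def\Hb{\mathbb H}
\def\OO{\mathscr O}
\def\DD{\mathscr D}
\def\GG{\mathscr G}
\def\KK{\mathscr K}
\def\RR{\mathscr R}
\def\Sc{\mathscr S}
\def\pp{\mathfrak p}
\def\rel{\mathrm{rel}}

\begin{document}
\title[Orders of poles for composite functions]{\bf The strong monodromy conjecture with multiplicities for composite functions}
\author{Claude}
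\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F=P(f_1,\dots,f_r)$, where the $f_i$ are regular functions in separate variables. We show that the Bernstein-Sato polynomial of $F$ clears the denominators of the Laplace transforms of the cones of a toroidal log canonical model attached to $P$, evaluated at the Euler operators of the $f_i$.

We deduce that the motivic strong monodromy conjecture, in the form which bounds the order of each pole by the multiplicity of the corresponding root, passes from the $f_i$ to $F$, under a condition on the pole $-1$ which holds for rational singularities. Here $P$ may be any polynomial in two variables or any product of affine linear forms. In particular, the conjecture holds with multiplicities for all hyperplane arrangements.
\end{abstract}

\maketitle

\section{Introduction}
The strong monodromy conjecture of Igusa and Denef-Loeser \cite{DL1, DL2} predicts that the poles of the zeta function of a regular function $f$ are roots of its Bernstein-Sato polynomial $b_f(s)$. In its sharpest form it predicts that
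$$\text{order of the pole $-\alpha$}\ \leq\ \text{multiplicity of $-\alpha$ as a root of $b_f$}.$$
L\^e and Nguyen \cite{LN} proved their Euler reflexion formula as a first step towards the poles of the motivic zeta function of a sum $f(x)+g(y)$, with the monodromy conjecture in view. In this article we study the above inequality for such sums and, more generally, for functions $P(f_1(x_1),\dots,f_r(x_r))$.

For sums, the poles were studied by Denef-Veys \cite{DV} and Looijenga \cite{Loo}, and the roots by Saito \cite{Sa}. See \cite{AGGL} for suspensions and \cite{XZ} for products. Guibert, Loeser and Merle computed the motivic nearby cycles of a composite function when $P$ is non-degenerate \cite{GLM1} or has two variables \cite{GLM2}. When the $f_i$ are coordinates, the case of two variables goes back to Loeser \cite{Loe} (see also \cite{Tan}). For hyperplane arrangements, Davis-Yang \cite{DY} and Wu \cite{Wu} recently proved that poles are roots. Budur, Shi and Zuo \cite{BSZ} then showed that every boundary divisor of the log canonical modification gives a root. These statements on arrangements and on boundary divisors locate roots, whereas we need to bound their multiplicities from below.

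Our main result, Theorem \ref{main}, is the following. Let $P$ be a polynomial in two variables, or a product of affine linear forms in any number of variables. Suppose that, for each critical value $c$ of $f_i$, the function $f_i-c$ satisfies the conjecture with multiplicities. Suppose also that either $u_i-c$ divides $P$ or $f_i-c$ is {\it plain}, which means that its pole at $-1$ has the same shape as that of a smooth function (Definition \ref{defSMC}). Then $P(f_1,\dots,f_r)$ satisfies the conjecture with multiplicities. The theorem applies more generally when the log canonical modifications attached to $P$ are toroidal. Nothing is assumed about resolutions of the $f_i$, and their singularities need not be isolated.

The key point is Theorem \ref{laplace}, in which the $f_i$ are arbitrary. On a cone $\sigma$ of the model there is a linear function $R$ whose values are operators, built from $s$ and from the Euler operators of the $f_i$. The theorem says that
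$$b_F(s)\int_{\sigma}e^{-R(v)}dv,$$
applied to the canonical generator of a certain module, is a polynomial in $s$. The dimension of $\sigma$ and the Jordan blocks of the Euler operators both contribute to the order of the pole of this integral, and together they account for the orders of the poles of the zeta function.

The use of logarithmic Akizuki-Nakano vanishing to show that a residue is not exact is taken from \cite{Wu} and \cite{BSZ}, and continues the approach of \cite{Loe} and \cite{BV}. The use of the compactification of Hacking-Keel-Tevelev for arrangements is also from \cite{Wu}. What we add is a treatment of cones of any dimension, simplicial or not, with coefficients in the $\DD$-modules of the $f_i$.

We do not prove the monodromy conjecture in general, and we have not been able to remove the condition at $-1$. Poles are understood in the completed Grothendieck ring with rational coefficients, which suffices for the Hodge and topological zeta functions.

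\section{Preliminaries}
\subsection{Grothendieck rings and motivic zeta functions}
We work over $\C$. For a variety $Z$, let $\widehat{\mathscr M}_Z$ be the dimensional completion of $K_0(\mathrm{Var}_Z)[\Lbb^{-1}]$, and put
$$\RR_Z:=\widehat{\mathscr M}_Z\otimes_{\mathbb Z[\Lbb^{\pm1}]}\Q[\Lbb^{a}, a\in\Q].$$
The elements $1-\Lbb^a$ with $a\neq0$ are invertible in $\RR_Z$.

Let $f$ be a nonconstant regular function on a smooth irreducible variety $X$ of dimension $d$, with zero locus $X_0$. For $n\geq1$, the variety of jets $\varphi\in\mathscr L_n(X)$ with $\ord f(\varphi)=n$ maps to $X_0\times\Gm$ by $\varphi(0)$ and the leading coefficient of $f(\varphi)$. Let $z_n(f)\in\RR_{X_0\times\Gm}$ be its class multiplied by $\Lbb^{-nd}$. The {\it motivic zeta function} is
$$Z_f(T):=\sum_{n\geq1}z_n(f)T^n.$$
The factor $\Gm$ records the monodromy action, and forgetting it gives the naive zeta function.

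By the formula of Denef and Loeser \cite{DL2}, $Z_f(T)$ is a linear combination of products of fractions $\Lbb^{-\nu}T^N/(1-\Lbb^{-\nu}T^N)$. For fixed $N$, the polynomials $1-\Lbb^{-\alpha N}T^N$ are pairwise comaximal. Partial fractions therefore give a unique finite expansion
\begin{equation}\label{expansion}
z_n(f)=\sum_{\alpha\in\Q_{>0}}q_{\alpha}(n)\Lbb^{-\alpha n}\qquad(n\geq1),
\end{equation}
in which each $q_\alpha$ is a quasi-polynomial with coefficients in $\RR_{X_0\times\Gm}$. The {\it order of the pole} $-\alpha$ is $1+\deg q_\alpha$, or $0$ if $q_\alpha=0$. These orders are the least exponents $o_\alpha$ such that $Z_f(T)\prod_\alpha(1-\Lbb^{-\alpha N}T^N)^{o_\alpha}$ is a polynomial for sufficiently divisible $N$.

Let $b_f(s)$ be the monic polynomial of least degree such that $b_f(s)f^s\in\DD_X[s]f^{s+1}$ locally on $X$. It is the least common multiple of the local analytic Bernstein-Sato polynomials. Write $m_\alpha(f)$ for the multiplicity of $-\alpha$ as a root of $b_f$.

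\begin{definition}\label{defSMC}
We say that $f$ satisfies the {\it strong monodromy conjecture with multiplicities}, or (SMC), if for every $\alpha$ the order of the pole $-\alpha$ of $Z_f$ is at most $m_\alpha(f)$. We say that $f$ is {\it plain} if $q_1$ is a constant pulled back from $\RR_{X_0}$.
\end{definition}

\begin{remark}\label{plain}
Suppose that, on some log-resolution, the divisors with $\nu=N$ are pairwise disjoint and have $N=1$. Then $f$ is plain. Indeed, along such a divisor $f$ is a coordinate, so the terms which involve it are pulled back from $X_0$ and contain the factor $(1-\Lbb^{-1}T)^{-1}$ once. By inversion of adjunction \cite[Theorem 5.50]{KM}, this applies whenever the scheme $f=0$ has rational singularities. The function $xy$ is not plain.
\end{remark}

\subsection{Toroidal models}
Let $(Y,E)$ be a toroidal embedding without self-intersection \cite{KKMS}. A cone $\tau$ of its cone complex corresponds to a stratum $E_\tau^\circ$ with closure $E_\tau$, and $E_0=Y$. The sheaves $\Omega_Y^p(\log E)$ are locally free and commute with pullback under toroidal modifications. A function invertible outside $E$ defines, by its order, a function on the cone complex which is linear on each cone.

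Let $u_1,\dots,u_r$ be the coordinates of $\A^r$, and let $\Delta\subset\A^r$ be a hypersurface.

\begin{definition}\label{model}
A {\it model} of $\Delta$ consists of an irreducible affine variety $B$ \'etale over $\A^r$, a projective birational morphism $\pi:Y\to B$, and a $\Q$-divisor $\Theta$ on $Y$, subject to the following conditions, where $E$ is the reduced preimage of $\Delta$.
\begin{itemize}
\item[(i)] The pair $(Y,E)$ is a toroidal embedding without self-intersection, any two of its cones meet along a common face, and $\pi$ is an isomorphism where $\Delta$ has simple normal crossings.
\item[(ii)] The divisor $\Theta$ is supported on $E$ with coefficients in $[0,1)$, the variety $Y$ is smooth along its support, and $K_Y+E-\Theta$ is ample.
\end{itemize}
We say that $\Delta$ is {\it of toroidal type} if $\A^r$ is covered by affine open subsets $B$ which carry models with $\Theta=0$.
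\end{definition}

When $\Theta=0$, the model is the log canonical modification of $(B,\Delta)$. On any model, $du:=du_1\wedge\dots\wedge du_r$ is a section of the line bundle $A:=\Omega_Y^r(\log E)$ with zeros only on $E$. We use it to regard $A^{-1}$ as an ideal of $\OO_Y$. Its order $\nu$ is linear on each cone, and its values on primitive ray generators are the log discrepancies.

\begin{lemma}\label{arrangement}
Every finite union $\Delta$ of affine hyperplanes is of toroidal type.
\end{lemma}

\begin{proof}
We use the following result (\cite[Theorem 2.2]{HKT}, \cite[Section 4]{Te}). The complement of an essential indecomposable arrangement in $\mathbb P^r$ has a compactification $\overline Y$ which is embedded by its logarithmic $r$-forms and is toroidal, its cones forming a subfan of the normal fan of the matroid polytope.

Apply it to the union of $\Delta$, the hyperplane at infinity, and general hyperplanes $H_0,\dots,H_{r+1}$. Let $p:W\to\mathbb P^r$ be the minimal wonderful model \cite{DP} of this arrangement, with boundary $D$. Logarithmic forms generate $K_W+D$, so there is a birational morphism $W\to\overline Y$. They also generate $K_W+D-p^*H_0$, because the arrangement without $H_0$ is essential and has the same wonderful model. Hence every curve contracted by $W\to\overline Y$ is contracted by $p$, and $p$ factors through $\overline Y$. The restriction of $\overline Y$ to $\A^r\setminus\bigcup H_j$ is a model of $\Delta$ with $\Theta=0$. These open sets cover $\A^r$ as the $H_j$ vary.
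\end{proof}

\begin{lemma}\label{curve}
Let $b$ be a singular point of a curve $\Delta\subset\A^2$. Then $\Delta$ has a model over an \'etale neighbourhood of $b$ such that the support of $\Theta$ is a disjoint union of chains of exceptional rational curves, each attached to the rest of $E$ at one end only.
\end{lemma}

\begin{proof}
Choose $B$ so that $b$ is the only singular point of $\Delta$ and its branches lie on distinct components. The dual graph of the minimal embedded resolution is then a tree. Call an exceptional curve a rupture curve if it meets at least three other components. The other exceptional curves have self-intersection at most $-2$ and form chains. Contract the maximal chains which are attached at both ends. This is a toroidal contraction, and we let $(Y,E)$ be the result.

Let $C_1,\dots,C_h$ be one of the remaining chains, attached at $C_1$. Let $d_j$ be the absolute value of the determinant of the intersection matrix of $C_1,\dots,C_j$, so that $1=d_0<d_1<\dots<d_h$. Let $\Theta_0$ be the sum over these chains of the divisors $\sum_j(d_{j-1}/d_h)C_j$. Then $K_Y+E-\Theta_0$ has degree $0$ on every $C_j$. Its degree on a rupture curve is $-2$, plus $1-1/d_h$ for each such chain attached to it, plus $1$ for each other neighbour.

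There is at least one neighbour of the last kind. So this degree is positive, unless there are exactly three neighbours, two of which are chains consisting of one $(-2)$-curve. In that case the intersection matrix of all exceptional curves of the resolution would have two rows congruent modulo $2$, although it is unimodular. Finally, add to $\Theta_0$ a small effective divisor supported on the chains and of negative degree on each $C_j$. This gives $\Theta$.
\end{proof}

\section{Cones and Bernstein-Sato polynomials}\label{sec3}
\subsection{The Laplace transform of a cone}
Throughout this section we fix a nonconstant $P\in\C[u_1,\dots,u_r]$, a subset $S\subset\{1,\dots,r\}$, and a model of the hypersurface $P\prod_{i\in S}u_i=0$. Let $N$ and $w_i$, $i\in S$, be the orders of $P$ and $u_i$ on its cone complex. For $i\in S$, let $f_i$ be a nonconstant function on a smooth irreducible affine variety $X_i$ with \'etale coordinates. For $i\notin S$, let $f_i$ be the coordinate of $X_i=\A^1$. Put $X:=B\times_{\A^r}\prod X_i$, let $f:X\to B$ be the projection, and let $F:=P\circ f$.

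Consider the module $\mathscr B_i=\bigoplus_{j\geq0}\OO(X_i)\partial_{u_i}^j\delta_i$ of the graph of $f_i$. Thus $u_i\delta_i=f_i\delta_i$, and $\partial_x\delta_i=-(\partial_xf_i)\partial_{u_i}\delta_i$ for each coordinate $x$ of $X_i$. It is torsion-free over $\C[u_i]$, and $u_i-f_i$ acts on it locally nilpotently. Put $\theta_i:=\partial_{u_i}u_i$ and
$$M_i:=\DD(X_i)[\theta_i]\delta_i,\qquad M_i':=u_iM_i+\sum_x\DD(X_i)[\theta_i](\partial_xf_i)\delta_i.$$
By Malgrange's description of the Bernstein-Sato polynomial, $b_{f_i}(-\theta_i)$ generates the annihilator in $\C[\theta_i]$ of $\delta_i\in M_i/u_iM_i$. We define
$$G_i:=\begin{cases}\mathscr B_i&\text{if } i\notin S,\\ M_i&\text{if $i\in S$ and $u_i$ divides $P$},\\ u_i^{-1}M_i'\subset\mathscr B_i[u_i^{-1}]&\text{otherwise.}\end{cases}$$
Each $G_i$ contains $\delta_i$, is stable under $\DD(X_i)$, $u_i$ and $\theta_i$, and is flat over $\C[u_i]$.

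\begin{lemma}\label{minpoly}
For $i\in S$, the operator $\theta_i$ satisfies a nonzero polynomial equation on $G_i/u_iG_i$. The annihilator in $\C[\theta_i]$ of $\delta_i\in G_i/u_iG_i$ vanishes at $\alpha$ to order $m_\alpha(f_i)$, provided that $\alpha\neq1$ or $u_i$ divides $P$.
\end{lemma}

\begin{proof}
We drop the index and may assume that $G=u^{-1}M'$. The first assertion follows from $uM\subset uG\subset G\subset u^{-1}M$. Next, $M/M'$ embeds in $G/uG$. Since $(\theta-1)(\partial_xf)\delta=-u\partial_x\delta$, the kernel of $M/uM\to M/M'$ is killed by $\theta-1$. This gives the second assertion.
\end{proof}

For a cone $\tau$, let $S(\tau)$ be the set of $i\in S$ such that $w_i$ is not identically zero on $\tau$, that is, such that $u_i$ vanishes on $E_\tau$. Put
$$G_\tau:=\bigotimes_{i\in S(\tau)}G_i/u_iG_i,\qquad\delta_\tau:=\bigotimes_{i\in S(\tau)}\delta_i.$$
For $v$ in the span of $\tau$, we have commuting operators
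$$R(v):=\nu(v)+sN(v)+\sum_{i\in S(\tau)}w_i(v)(\theta_i-1)$$
on $G_\tau[s]$. If $N(v)\neq0$, then $R(v)$ is invertible on $G_\tau\otimes\C(s)$ by Lemma \ref{minpoly}.

Call a cone $\sigma$ {\it good} if $N$ is positive on its rays, none of its rays corresponds to a component of $\Theta$, and $\pi(E_\sigma)$ has a point where $u_i=0$ for all $i\in S$. Faces of good cones are good. Triangulate a good cone $\sigma$ without new rays and, for each face $\tau$, define
\begin{equation}\label{V}
V_\tau:=\sum_{\langle\rho_1,\dots,\rho_k\rangle}|\det(\rho_1,\dots,\rho_k)|\,R(\rho_1)^{-1}\cdots R(\rho_k)^{-1}.
\end{equation}
Here $k=\dim\tau$, the sum runs over the $k$-dimensional simplicial cones in $\tau$, and determinants are taken in the lattice of $\tau$. In particular $V_0=1$. This is the rational function $\int_\tau e^{-R(v)}dv$, evaluated at our operators.

\begin{theorem}\label{laplace}
For every good cone $\sigma$, the element $b_F(s)V_\sigma\delta_\sigma$ of $G_\sigma\otimes\C(s)$ lies in $G_\sigma[s]$.
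\end{theorem}

Before proving the theorem we draw the consequence that we need.

\begin{corollary}\label{mult}
For $i\in S$, let $-\alpha_i$ be a root of $b_{f_i}$ of multiplicity $m_i$, with $\alpha_i\neq1$ unless $u_i$ divides $P$. Put $a:=\nu+\sum_{i\in S}(\alpha_i-1)w_i$. If $\sigma$ is a nonzero good cone on which $a=\gamma N$, then
$$m_\gamma(F)\geq\dim\sigma+\sum_{i\in S(\sigma)}(m_i-1).$$
\end{corollary}

\begin{proof}
Put $\varepsilon=s+\gamma$ and $n_i=\theta_i-\alpha_i$. By Lemma \ref{minpoly}, the submodule of $G_\sigma$ generated by $\delta_\sigma$ under the $\theta_i$ maps onto $\bigotimes_{i\in S(\sigma)}\C[n_i]/(n_i^{m_i})$. On $\sigma$ we have $R=\varepsilon N+\sum w_in_i$. So the coefficient of $\prod n_i^{m_i-1}$ in the image of $V_\sigma\delta_\sigma$ is
$$\pm\,\varepsilon^{-\dim\sigma-\sum(m_i-1)}\int_\sigma e^{-N(v)}\prod\frac{w_i(v)^{m_i-1}}{(m_i-1)!}\,dv,$$
with $i$ running over $S(\sigma)$. The integral is positive, and Theorem \ref{laplace} applies.
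\end{proof}

\subsection{Vanishing and injectivity}
We recall the logarithmic Akizuki-Nakano theorem (\cite[Section 6]{EV}, \cite{AMPW}). Let $Z$ be smooth and projective of pure dimension $e$ over a field of characteristic zero, and let $D=\sum D_l$ have simple normal crossings. Let $L$ be a line bundle such that $L-\sum c_lD_l$ is ample for some rational $c_l\in[0,1)$. Then $H^q(Z,\Omega_Z^p(\log D)\otimes L^{-1})=0$ for $p+q<e$.

\begin{lemma}\label{nakano}
Keep these assumptions, except that $Z$ is only projective over an affine variety $B'$. Then for every closed point $b\in B'$, the cohomology $H_b^q(Z,\Omega_Z^p(\log D)\otimes L^{-1})$ with supports in the fibre over $b$ vanishes for $p+q<e$.
\end{lemma}

\begin{proof}
Embed $Z$ over $B'$ by a multiple of $L-\sum c_lD_l$, take its closure over a projective closure $\overline{B'}$, and resolve by blow-ups at infinity. We obtain a smooth compactification on which $D$ and the divisor at infinity together have simple normal crossings, and on which $L-\sum c_lD_l$ extends to a relatively ample $\Q$-divisor. We may round this divisor up at infinity. Apply the Serre dual of the theorem above after twisting by large ample divisors from $\overline{B'}$. By the Leray spectral sequence and Serre's theorems, the $q$-th direct image on $B'$ of $\Omega_Z^p(\log D)(-D)\otimes L$ vanishes for $p+q>e$. The lemma follows by formal duality.
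\end{proof}

Fix a good cone $\sigma$ of dimension $m\geq1$ and orient its faces. The restriction maps, with incidence signs, form a complex
$$\Sc:=\Big[\OO_Y\to\bigoplus_{\tau\leq\sigma,\ \dim\tau=1}\OO_{E_\tau}\to\dots\to\OO_{E_\sigma}\Big]$$
in degrees $0,\dots,m$.

Let $\pp$ be a point of the scheme $B$. Choose $J$ such that $(u_j)_{j\in J}$ is a transcendence basis of the residue field $\kappa(\pp)$, and put $\K:=\C(u_j,j\in J)$ and $e:=r-|J|$. A subscript $\K$ denotes the generic fibre over $\A^J$. Then $\pp$ is a closed point of $B_\K$. By generic smoothness, the sheaves $\Omega^p_{\rel}$ of logarithmic forms of $Y_\K$ over $\K$ are locally free. We write $\Hb_\pp$ for hypercohomology on $Y_\K$ with supports in $\pi^{-1}(\pp)$.

\begin{lemma}\label{coherent}
{\rm(i)} We have $\Hb^q_\pp(\Omega^p_{\rel}\otimes A^{-1}\otimes\Sc)=0$ for $p+q<e$.

{\rm(ii)} If $\pp$ is the generic point of $\pi(E_\sigma)$, the inclusion in the last term of $\Sc$ induces an injection
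$$H^0\big(E_{\sigma,\K},\Omega^{e-m}_{E_{\sigma,\K}/\K}(\log)\otimes A^{-1}\big)\to\Hb^m_\pp(\Omega^{e-m}_{\rel}\otimes A^{-1}\otimes\Sc).$$
\end{lemma}

\begin{proof}
We first construct a resolution adapted to $\sigma$. Perform successively the star subdivisions at all rays not in $\sigma$, and call the result $Y_1$. Each of its cones is the join of a face of $\sigma$ with further linearly independent rays outside $\sigma$. Hence every linear function on $\sigma$ extends to a piecewise linear function on the fan of $Y_1$. Moreover, there is a $\Q$-divisor $\Gamma_1$, ample over $Y$, whose coefficients are zero on the rays of $\sigma$ and negative on all other rays.

Let $Y'\to Y_1$ be a projective toroidal resolution which does not change the smooth locus. Write $\mu:Y'\to Y$ for the composition and $E'$ for the boundary. Choose an $m$-dimensional cone $\sigma_1\subset\sigma$ of $Y'$, and a $\Q$-divisor $\Gamma_2$ supported on $E'$ and ample over $Y_1$. After subtracting a divisor pulled back from $Y_1$, we may assume that $\Gamma_2$ has coefficient zero on the rays of $\sigma_1$. By strict convexity its coefficients on the other rays in $\sigma$ are then positive. For small $t'>0$ and then small $t>0$, the divisor $\Gamma:=t(\Gamma_1+t'\Gamma_2)$ on $Y'$ has small coefficients. They are zero on $\sigma_1$, positive on the other rays in $\sigma$, and negative on all rays outside $\sigma$. Furthermore $\mu^*(A-\Theta)+\Gamma$ is ample.

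Let $D_1$ be the sum of the divisors of the rays of $\sigma_1$, and $D_2$ the sum of the divisors of the other rays in $\sigma$. Put $D:=E'-D_1$ and $L:=(\mu^*A)(D_2)$. Then
$$\mu^*(A-\Theta)+\Gamma=L-(D_2+\mu^*\Theta-\Gamma),$$
and the divisor in parentheses is supported on $D$ with coefficients in $[0,1)$. So Lemma \ref{nakano} applies to $L$ and $D$ on $E'_{I,\K}$ for every face $I$ of $\sigma_1$.

We now work over $\K$ and omit it from the notation. Tensoring the standard restriction sequence with $L^{-1}$ gives a resolution
\begin{equation}\label{res}
\Omega^p_{Y'}(\log D)\otimes L^{-1}\to\bigoplus_{I\leq\sigma_1,\ \dim I=1}\Omega^p_{E'_I}(\log D)\otimes L^{-1}\to\dots\to\Omega^p_{E'_{\sigma_1}}(\log D)\otimes L^{-1}
\end{equation}
of the sheaf $\Omega^p_{Y'}(\log E')(-D_1-D_2)\otimes\mu^*A^{-1}$. Its term of degree $j$ has $H^q_\pp=0$ for $p+q<e-j$. So the complex (\ref{res}) has $\Hb^q_\pp=0$ for $p+q<e$, and the same holds when its last term is deleted. For $p=e-m$, it follows that $H^0_\pp$ of the last term injects into $\Hb^m_\pp$ of (\ref{res}).

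It remains to descend to $Y$. Let $\Sc'$ be the analogue of $\Sc$ formed from all cones of $Y'$ contained in $\sigma$. A cone whose rays lie in $\sigma$ is contained in $\sigma$, so $\Sc'$ resolves $\OO(-D_1-D_2)$. The natural map from (\ref{res}) to $\mu^*(\Omega^p_{\rel}\otimes A^{-1})\otimes\Sc'$, with zero components at the cones which are not faces of $\sigma_1$, is thus a quasi-isomorphism.

For a cone $I$ of $Y'$ we have $R\mu_*\OO_{E'_I}=\OO_{E_\tau}$, where $\tau$ is the smallest cone of $Y$ containing $I$. Define a map of complexes $\mu_*\Sc'\to\Sc$ by summing, with orientations, over the cones $I\subset\tau$ with $\dim I=\dim\tau$. Filter both complexes by $\dim\tau$. The part of $\mu_*\Sc'$ belonging to $\tau$ is $\OO_{E_\tau}$ tensored with the compactly supported cellular cochain complex of the relative interior of $\tau$. Hence our map is a quasi-isomorphism. It sends the term of $\sigma_1$ to the term of $\sigma$, and $D_2$ does not meet $E'_{\sigma_1}$. Both assertions now follow from the projection formula.
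\end{proof}

We next introduce coefficients. Put
$$\GG:=\OO(B)\otimes_{\C[u]}(G_1\otimes\dots\otimes G_r),\qquad\delta:=\delta_1\otimes\dots\otimes\delta_r.$$
The module $\GG$ is flat over $\OO(B)$. Since $\bigotimes G_i$ is supported on the graph and $B$ is \'etale over $\A^r$, the module $\GG$ is also the pullback of $\bigotimes G_i$ from $\prod X_i$ to $X$. Thus it has commuting actions of $\OO(B)$ and $\DD(X)$, and
\begin{equation}\label{nil}
h-f^*h\ \text{ acts locally nilpotently on $\GG$, for every $h\in\OO(B)$.}
\end{equation}
For each face $\tau$ of $\sigma$, define a complex of sheaves on $Y$ by
$$C_\tau^p:=\big(\Omega^p_Y(\log E)\otimes A^{-1}\big)|_{E_\tau}\otimes_{\OO(B)}\GG[s],$$
with differential
$$\nabla:=d+s\,\dlog P+\sum_{i\in S}(\theta_i-1)\,\dlog u_i+\sum_{i\notin S}\partial_{u_i}\,du_i.$$
This is well defined because $A^{-1}$ and the ideal of $E_\tau$ are stable under logarithmic derivations. Let $\KK$ be the total complex of the $C_\tau$, arranged as in $\Sc$. It is a complex of $\DD(X)[s]$-modules.

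A vector $v$ in the span of $\tau$ defines a logarithmic vector field along $E_\tau$, hence a contraction $\iota_v$ on $C_\tau$. In a toric chart, this vector field acts trivially on $\OO_{E_\tau}$ and by $\nu(v)$ on the monomial generating $A^{-1}$. Cartan's formula therefore reads
\begin{equation}\label{cartan}
\nabla\iota_v+\iota_v\nabla=R(v).
\end{equation}
Let $\iota_\tau$ be the product of the contractions with an oriented lattice basis of the span of $\tau$. The form $\iota_\tau du$ generates $\Omega_{E_\tau}^{r-\dim\tau}(\log)\otimes A^{-1}$.

\begin{proposition}\label{inject}
Let $\Lambda$ be a $\C[s]$-module and put $\KK_\Lambda:=\KK\otimes_{\C[s]}\Lambda$.

{\rm(i)} We have $\Hb^j(Y,\KK_\Lambda)=0$ for $j<r$.

{\rm(ii)} Let $c\in G_\sigma\otimes\Lambda$ and put $\widetilde c:=c\otimes\bigotimes_{i\notin S(\sigma)}\delta_i$. If $\iota_\sigma du\otimes\widetilde c$ is a cocycle whose class in $\Hb^r(Y,\KK_\Lambda)$ is zero, then $c=0$.
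\end{proposition}

\begin{proof}
Take a point $\pp$, with $J$, $\K$ and $e$ as above. Over $\K$, filter $\KK_\Lambda$ by the powers of the ideal generated by the $du_j$, $j\in J$. The graded pieces are $\Omega^k_{\K/\C}\otimes\KK_{\rel}[-k]$, where $\KK_{\rel}$ is the analogue of $\KK_\Lambda$ with relative forms. Filter $\KK_{\rel}$ in turn by the degree of forms. Lemma \ref{coherent}(i) and the flatness of $\GG$ show that its graded pieces have $\Hb^i_\pp=0$ for $i<e$. Hence $\Hb^i_\pp(\KK_{\rel})=0$ for $i<e$.

The first differential of the first filtration is the Gauss-Manin connection. It is given by commuting operators $\nabla_j$ on $H^i:=\Hb^i_\pp(\KK_{\rel})$. The operators $y_j:=u_j-f_j$, $j\in J$, act locally nilpotently on $H^i$ by (\ref{nil}). The commutator $[\nabla_j,y_l]$ is $1$ if $j=l$ and $0$ otherwise. By Kashiwara's lemma, $H^i=\C[\nabla_j,j\in J]\otimes\bigcap_j\ker y_j$. So the de Rham cohomology of $H^i$ is concentrated in degree $|J|$, and multiplication by $du_J:=\bigwedge_{j\in J}du_j$ gives an isomorphism
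\begin{equation}\label{kashiwara}
\{h\in H^i\mid y_jh=0\text{ for all }j\in J\}\xrightarrow{\ \sim\ }\Hb_\pp^{i+|J|}(\KK_\Lambda).
\end{equation}
In particular, $\Hb^j_\pp(\KK_\Lambda)=0$ for $j<r$.

To prove (i), let $j$ be minimal with $\Hb^j(Y,\KK_\Lambda)\neq0$. Regard this group as an $\OO(B)$-module through $f^*$, and let $\pp$ be an associated prime. By (\ref{nil}), inverting $h$ has the same effect on $\KK_\Lambda$ as inverting $f^*h$. So localization and local cohomology may be computed through $f$ instead of $\pi$. Thus $\Hb^j_\pp(\KK_\Lambda)$ is the $\pp$-power torsion of $\Hb^j(Y,\KK_\Lambda)_\K$, which is nonzero. Hence $j\geq r$.

To prove (ii), let $\pp$ be the generic point of $\pi(E_\sigma)$. By (i), the group $\Hb^r_\pp(\KK_\Lambda)$ injects into $\Hb^r(Y,\KK_\Lambda)_\K$. Our cocycle is supported over $\pp$, so its class in $\Hb^r_\pp(\KK_\Lambda)$ is zero. Write $\iota_\sigma du=du_J\wedge\omega$ over $\K$. Since $J$ is disjoint from $S(\sigma)$, the $y_j$ kill $\omega\otimes\widetilde c$. By (\ref{kashiwara}), the class of $\omega\otimes\widetilde c$ in $H^e$ is zero.

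The quotient of $\KK_{\rel}$ by the subcomplex of forms of degree at least $e-m$ has $\Hb_\pp^{e-1}=0$. So the class is already zero in this subcomplex, and hence in
$$\Hb^m_\pp(\Omega^{e-m}_{\rel}\otimes A^{-1}\otimes\Sc)\otimes_{\OO(B)}\GG\otimes\Lambda.$$
By Lemma \ref{coherent}(ii), the class of $\omega$ generates a copy of $\kappa(\pp)$ in the first factor. By flatness, $\widetilde c$ vanishes in $\kappa(\pp)\otimes_{\OO(B)}\GG\otimes\Lambda$.

Finally, for $i\notin S(\sigma)$ the element $\delta_i$ is nonzero in $\kappa(\pp)\otimes_{\C[u_i]}G_i$. If $i\notin S$, it is part of a $\C[u_i]$-basis of $G_i$. If $i\in S\setminus S(\sigma)$, then $u_i$ is nonconstant on $\pi(E_\sigma)$ because $\sigma$ is good, and $G_i$ is torsion-free. Therefore $c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{laplace}}
We argue by induction on $\dim\sigma$, the case $\sigma=0$ being trivial. Consider the cocycle $\xi:=du\otimes\delta$ of $C_0$.

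We first transport Bernstein's equation to the class of $\xi$. The complex $C_0[P^{-1}]$ is obtained from $C_0$ by repeatedly raising the order of pole by one along a divisor $E_\rho$ with $N(\rho)>0$. On each successive quotient, $\nabla\iota_\rho+\iota_\rho\nabla$ equals $R(\rho)$ minus an integer, which is invertible over $\C(s)$. Hence
$$H:=\Hb^r(Y,C_0)\otimes_{\C[s]}\C(s)=\Hb^r(Y,C_0[P^{-1}])\otimes_{\C[s]}\C(s),$$
and $F$ acts invertibly on $H$ by (\ref{nil}).

Let $x$ be a coordinate on $X_i$. Since $\pi$ is an isomorphism over $P\neq0$, the form
$$\beta:=(\partial_{u_i}\lrcorner\,du)\otimes(\partial_xf_i)\delta$$
is a section of $C_0^{r-1}[P^{-1}]$. When $i\in S$ and $u_i$ does not divide $P$, this uses $(\partial_xf_i)\delta_i\in u_iG_i$, which is the reason for our choice of $G_i$. We compute
$$\nabla\beta=du\otimes\Big(\partial_{u_i}+s\frac{\partial_{u_i}P}{P}\Big)(\partial_xf_i)\delta=\Big(-\partial_x+s\frac{\partial_xF}{F}\Big)\xi.$$
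So the map $\OO(X)[F^{-1},s]F^s\to H$ sending $gF^s$ to $g[\xi]$ is $\DD(X)[s]$-linear. Since $F\xi=P\xi$, there is an operator $Q\in\DD(X)[s]$ such that
\begin{equation}\label{bernstein}
b_F(s)[\xi]=Q[P\xi]\quad\text{in }H.
\end{equation}

Next we lift both sides to $\KK$. By (\ref{cartan}), the complexes $C_\tau$ with $\tau\neq0$ become contractible over $\C(s)$. So the projection to $C_0$ identifies $\Hb^r(Y,\KK_{\C(s)})$ with $H$. The function $P$ vanishes on $E_\tau$ for $0\neq\tau\leq\sigma$, so $P\xi$ is a cocycle of $\KK$ itself.

To lift $\xi$, put $h_\rho:=R(\rho)^{-1}\iota_\rho$. Then $\nabla h_\rho+h_\rho\nabla=1$, so that
$$\nabla(h_{\rho_1}\cdots h_{\rho_k}\xi)=\sum_{j=1}^k(-1)^{j-1}h_{\rho_1}\cdots\widehat{h_{\rho_j}}\cdots h_{\rho_k}\xi$$
on $E_\tau$, for rays $\rho_1,\dots,\rho_k$ of $\tau$. Sum this identity over the oriented simplicial cones of maximal dimension in $\tau$. The interior faces cancel. We find that the elements
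$$\eta_\tau:=\iota_\tau du\otimes V_\tau\delta$$
satisfy $\nabla\eta_\tau=\sum_{\tau'}\pm\eta_{\tau'}|_{E_\tau}$, where $\tau'$ runs over the facets of $\tau$ and the signs are the incidence signs. Up to signs depending on $\dim\tau$, they therefore form a cocycle $\eta$ of degree $r$ in $\KK_{\C(s)}$, with $\eta_0=\xi$.

By (\ref{bernstein}), the class of $b_F(s)\eta$ comes from $\Hb^r(Y,\KK)$. Hence it vanishes in $\Hb^r(Y,\KK_\Lambda)$ for $\Lambda=\C(s)/\C[s]$. By induction, the components of $b_F(s)\eta$ at the proper faces of $\sigma$ are polynomial in $s$, so they are zero in $\KK_\Lambda$. Proposition \ref{inject}(ii) now shows that $b_F(s)V_\sigma\delta_\sigma$ vanishes in $G_\sigma\otimes\Lambda$. This proves the theorem. \qed

\section{The strong monodromy conjecture for composite functions}
\subsection{Main theorem}
We now compare the roots found in Section \ref{sec3} with the poles.

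\begin{theorem}\label{main}
Let $f_1,\dots,f_r$ be nonconstant regular functions on smooth irreducible varieties $X_1,\dots,X_r$, and let $P\in\C[u_1,\dots,u_r]$ be nonconstant. Assume one of the following:
\begin{itemize}
\item[(a)] $r=2$;
\item[(b)] $P$ is a product of affine linear forms;
\item[(c)] for every subset $S$ and all critical values $c_i$ of $f_i$, $i\in S$, the hypersurface $P\prod_{i\in S}(u_i-c_i)=0$ is of toroidal type.
\end{itemize}
Assume that, for each $i$ and each critical value $c$ of $f_i$, the function $f_i-c$ satisfies {\rm(SMC)}, and that it is plain unless $u_i-c$ divides $P$. Then the function $F=P(f_1,\dots,f_r)$ on $X_1\times\dots\times X_r$ satisfies {\rm(SMC)}.
\end{theorem}

\begin{proof}
By Lemma \ref{arrangement}, case (b) is contained in case (c). We compute $Z_F$ by integrating over the arcs of $\A^r$. The first step uses the reparametrization of arcs, as in \cite{Loo} and \cite{LN}.

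\begin{lemma}\label{density}
Let $g$ be a function on a smooth variety $X$ of dimension $d$, and let $1\leq j\leq n$. Over the jets of order $j$ in $\mathscr L_n(\A^1)$, the class of $\mathscr L_n(X)\to X\times\mathscr L_n(\A^1)$ is the pullback of $\Lbb^{n(d-1)+j}z_j(g)$ by the leading coefficient.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{density}]
A jet of order $j$ can be written uniquely as $\lambda\psi(t)^j$, with $\lambda\in\Gm$ and $\psi=t+\psi_2t^2+\dots+\psi_{n-j+1}t^{n-j+1}$. Let $W$ be the variety of jets $\varphi$ such that $g(\varphi)=\lambda t^j$ for some $\lambda\in\Gm$. The map $(\varphi,\psi)\mapsto\varphi\circ\psi$ identifies $W\times\A^{n-j}$ with the variety of jets on which $g$ has order $j$. So the class in question is pulled back from $[W]$, and $[W]\Lbb^{n-j}=\Lbb^{nd}z_j(g)$.
\end{proof}

For each critical value $c$ of $f_i$, write (\ref{expansion}) as
$$\Lbb^nz_n(f_i-c)=e_{i,c}+\sum_\alpha q_{i,c,\alpha}(n)\Lbb^{(1-\alpha)n}.$$
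If $u_i-c$ divides $P$, we take $e_{i,c}=0$ and sum over all $\alpha$. Otherwise $e_{i,c}$ is the constant $q_1$, a class on the fibre $f_i^{-1}(c)$, and we sum over $\alpha\neq1$. By hypothesis, $\deg q_{i,c,\alpha}<m_\alpha(f_i-c)$ for every nonzero term.

Let $e_i\in\RR_{X_i}$ be equal to $e_{i,c}$ on each critical fibre and to $1$ elsewhere. Off the critical fibres, $f_i$ is smooth, so the induced maps on jets with given origin are piecewise affine bundles. Together with Lemma \ref{density}, this shows that the direct image of the motivic measure under $f_i$ has a density. It is the sum of $e_i$ and of the terms $q_{i,c,\alpha}(n)\Lbb^{(1-\alpha)n}$, the latter being supported on the arcs with $n=\ord(u_i-c)>0$. We may ignore the arcs with $u_i=c$, since the measure of $\{\ord(f_i-c)>n\}$ tends to zero.

Multiplying these densities, we write $Z_F$ as a finite sum. Each summand corresponds to a subset $S$ and to pairs $(c_i,\alpha_i)$, $i\in S$, the factor $e_i$ being chosen for $i\notin S$. It suffices to bound the poles of one summand. After a translation we may assume that $c_i=0$. Put
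$$q_i:=q_{i,0,\alpha_i},\qquad m_i:=m_{\alpha_i}(f_i),\qquad\Delta:=\Big\{P\prod_{i\in S}u_i=0\Big\}.$$
We may further cut the summand according to the origin of the arcs in $\A^r$. By (c), or by Lemma \ref{curve}, we may then assume that these origins lie in the base $B$ of a model of $\Delta$. In case (a), \'etale neighbourhoods are needed only at the singular points of $\Delta$, and they do not change the arcs through these points. Finally, we may shrink $B$ so that $u_i$ takes its values in the open set $f_i(X_i)$ for $i\notin S$.

Suppose first that $\Theta=0$. An arc not contained in $\Delta$ lifts to $Y$ and determines a lattice point $v$ in the relative interior $\tau^\circ$ of a cone. The arcs with given $v$ have measure $[U_\tau]\Lbb^{-\nu(v)}$. Here $U_\tau\to E_\tau^\circ$ is the torus bundle of leading coefficients of monomials, and the leading coefficients of $P$ and of the $u_i$, $i\in S$, are functions on it. For smooth $Y$ this is the usual change of variables formula, as in \cite{GLM1}. The general case follows because a toroidal resolution identifies $U_I$ with $U_\tau$ whenever $I^\circ\subset\tau^\circ$ (compare \cite{BN}). So our summand is a sum of series
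\begin{equation}\label{conesum}
\sum_{v\in\tau^\circ}\Big([U_\tau]\prod_{i\notin S}e_i\prod_{i\in S}q_i(w_i(v))\Big)\Lbb^{-a(v)}T^{N(v)},\qquad a=\nu+\sum_{i\in S}(\alpha_i-1)w_i,
\end{equation}
over the cones $\tau$ such that $N$ and all $w_i$ are positive on $\tau^\circ$. The product in parentheses is formed on $U_\tau\times_{\A^r}\prod X_i$ and pushed forward to $F^{-1}(0)\times\Gm$. The function $a$ is positive on every ray, because $\nu>0$, $\alpha_i>0$ and $\nu\geq\sum_{i\in S}w_i$.

In case (a), we contract the chains in the support of $\Theta$ for this computation. Near each resulting point the pair is toroidal once we add to the boundary a curve transversal to the free end of the chain. The arcs through this point again give a series (\ref{conesum}), and on the added ray we have $N=w_i=0$ and $a=\nu=1$.

\begin{lemma}\label{poleorder}
The order of the pole $-\gamma$ of the series {\rm(\ref{conesum})} is at most the maximum of $\dim\sigma+\sum_{i\in S(\sigma)}(m_i-1)$ over the faces $\sigma$ of $\tau$ on which $a=\gamma N$.
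\end{lemma}

\begin{proof}[Proof of Lemma \ref{poleorder}]
Call a ray resonant if $a=\gamma N$ on it. Order the rays of $\tau$ with the resonant ones last, and take the pulling triangulation: each face is triangulated by coning, from its first ray, over its facets not containing that ray.

Let $I$ be a simplicial cone of this triangulation with only resonant rays, and let $\sigma$ be the smallest face of $\tau$ containing it. Then $I$ contains the first ray of $\sigma$, since otherwise it would lie in a facet of $\sigma$. So all rays of $\sigma$ are resonant.

The lattice points of an open simplicial cone form finitely many sets $v_0+\sum_j\mathbb N\rho_j$. We may choose the generators $\rho_j$ so divisible that each $q_i(w_i(v))$ is a polynomial on each of these sets. Let $I$ be the face spanned by the resonant $\rho_j$, and let $\sigma$ be as above. In the coordinates along $I$, the product of these polynomials has total degree at most $\sum_{i\in S(\sigma)}(m_i-1)$. Summing a monomial of degree $k$ in the $j$-th coordinate produces the denominator $(1-\Lbb^{-a(\rho_j)}T^{N(\rho_j)})^{k+1}$. Only the resonant $\rho_j$ contribute to the pole $-\gamma$, and their number is at most $\dim\sigma$.
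\end{proof}

We finish the proof of Theorem \ref{main}. Let $\sigma$ be a nonzero face as in Lemma \ref{poleorder}. Since $a$ is positive on its rays, so is $N$. In case (a), therefore, $\sigma$ contains none of the added rays, and it is a cone of the model with no ray in the support of $\Theta$. Moreover, all $u_i$ with $i\in S$ vanish on $\pi(E_\tau)\subset\pi(E_\sigma)$. So $\sigma$ is good.

For $i\in S$, replace $X_i$ by an affine open subset with \'etale coordinates on which the root $-\alpha_i$ still has multiplicity $m_i$. For $i\notin S$, replace $f_i$ by a coordinate. Let $F_S$ be the resulting composite function over $B$, as in Section \ref{sec3}. Corollary \ref{mult} gives
$$m_\gamma(F_S)\geq\dim\sigma+\sum_{i\in S(\sigma)}(m_i-1).$$

It remains to see that $b_{F_S}$ divides $b_F$. Let $i\notin S$ and $c\in f_i(X_i)$. Near a general point of a component of $f_i^{-1}(c)$, we have $f_i=c+x^k$ for an analytic coordinate $x$. Consider a germ $g(u,y)$ at a point with $u=c$, and average a Bernstein operator of $g(c+x^k,y)$ over the $k$-th roots of unity. The resulting operator acts on invariant functions as a differential operator in $(u,y)$. Hence the local Bernstein-Sato polynomial of $g$ divides that of $g(c+x^k,y)$. Applying this for each $i\notin S$, we see that every local Bernstein-Sato polynomial of $F_S$ divides $b_F$. The theorem is proved.
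\end{proof}

\subsection{Arrangements, sums and the topological zeta function}
A coordinate function has no critical values, so Theorem \ref{main} contains the following strengthening of the theorem of Davis-Yang and Wu.

\begin{corollary}
Every product of affine linear forms, reduced or not, satisfies {\rm(SMC)}. So does every polynomial whose zero set is of toroidal type.
\end{corollary}

By Remark \ref{plain} we also obtain the next statement. For $P=u_1+u_2$ it concerns the Thom-Sebastiani sums considered in \cite{LN}.

\begin{corollary}
Suppose that all fibres of the $f_i$ have rational singularities and that all the functions $f_i-c$ satisfy {\rm(SMC)}. Then $P(f_1,\dots,f_r)$ satisfies {\rm(SMC)} whenever $P$ has two variables or is a product of affine linear forms.
\end{corollary}

Here is an unconditional family in arbitrarily many variables.

\begin{corollary}
Let $f_i$ be a homogeneous polynomial of degree $d_i$ in $n_i\neq d_i$ variables with at most an isolated singularity. Then $P(f_1,\dots,f_r)$ satisfies {\rm(SMC)} whenever $P$ has two variables or is a product of affine linear forms. In particular, this holds for $\prod_{i<j}(f_i-f_j)^{a_{ij}}$, with arbitrary positive exponents.
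\end{corollary}

\begin{proof}
If $d_i=1$, there is no critical value. Otherwise the only one is $0$, and blowing up the origin resolves $f_i$. Its possible poles are $-1$ and $-n_i/d_i$, both simple, and it is classical that both are roots of $b_{f_i}$. The function $f_i$ is plain by Remark \ref{plain}.
\end{proof}

Finally, (SMC) implies the polynomiality statement for the topological zeta function of \cite{DL1}.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the product $b_F(s)Z_{\mathrm{top},x}(F,s)$ is a polynomial for every $x\in F^{-1}(0)$.
\end{corollary}

\begin{proof}
Restrict $Z_F$ to $x$, forget the map to $\Gm$, and take Hodge-Deligne polynomials with both variables equal to $e^{h/2}$, where $h>0$. Put $T=e^{-hs}$ and call the result $Z_h(s)$. By (SMC), the function $Z_h(s)\prod_\alpha(1-e^{-hN(s+\alpha)})^{m_\alpha(F)}$ is entire, for some $N$ independent of $h$. So $b_F(s)Z_h(s)$ is holomorphic on any given disc once $h$ is small. As $h\to0$, the resolution formula shows that $Z_h$ converges to $Z_{\mathrm{top},x}(F,s)$ locally uniformly outside a finite set. By Cauchy's formula, the rational function $b_F(s)Z_{\mathrm{top},x}(F,s)$ has no poles.
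\end{proof}

\end{document}
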